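# Hardness of Scheduling Identical Jobs on Uniform Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two classical problems in which $n$ identical jobs with release dates are processed without preemption on $m$ *uniform* machines, that is, machines that differ only in speed. For equal speeds, both have been known to be polynomial-time solvable since the early 1980s.

The first problem is to decide whether all jobs can meet their deadlines. We show that a single machine of deviating speed makes it strongly NP-complete, for every fixed speed ratio other than one. Under the same restriction, it is XNLP-hard when parameterized by $m$, and hence W[$t$]-hard for all $t$. This settles the complexity of $Q\mid r_j,p_j=p\mid L_{\max}$, which Vakhania and Werner [Mathematics, 2021] describe as open.

The second problem is to minimize the total completion time. Dessouky, Lageweg, Lenstra, and van de Velde [Statistica Neerlandica, 1990] solved it in $O(mn^{2m+1})$ time. We show that it is polynomial-time solvable for two distinct speeds, but strongly NP-hard and W[1]-hard with respect to $m$ for three. Under the Exponential Time Hypothesis, the exponent of their algorithm is optimal up to a constant factor.

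## 1 Introduction

Many production and computing systems carry out the same task over and over on a pool of parallel machines. The jobs then differ only in when they arrive and when they are due. Equal job sizes remove the packing aspect that makes most scheduling problems hard, and so this setting has been studied intensively; see the survey by Kravchenko and Werner [12].

In the basic model, $n$ jobs of a common size have to be scheduled on $m$ identical machines, each job between its *release date* and its *deadline*. Garey, Johnson, Simons, and Tarjan [9] gave an efficient algorithm for one machine. Simons [14] gave a polynomial-time algorithm for any number of machines, which also minimizes the total completion time. Faster algorithms and linear programming formulations followed [2, 6, 15].

In practice, machines often differ in speed. Such machines are called *uniform*. Without release dates, identical jobs remain easy to schedule on uniform machines, since the problem reduces to an assignment problem [4]. We determine what happens when release dates are present.

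Our first problem is **Uniform Deadline Scheduling**, which asks whether every job can be processed between its release date and its deadline. It is the decision version of minimizing the maximum lateness. Dessouky [5] gave a branch-and-bound algorithm in 1998. In 2021, Vakhania and Werner [16] described the complexity status as open and gave a polynomial-time algorithm under an additional condition on the job data. We show that the smallest possible departure from identical machines already causes hardness.

**Theorem 1.** *Fix any two distinct positive rational speeds. Uniform Deadline Scheduling is strongly NP-complete, and XNLP-hard when parameterized by the number $m$ of machines, even if one machine has the first speed and all others have the second. Assuming the Exponential Time Hypothesis (ETH), this case cannot be solved in $f(m)\cdot N^{o(m)}$ time for any computable $f$, where $N$ is the size of the unary encoding of the input.*

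All deadlines can be met exactly when the optimal maximum lateness is at most zero, and exactly when the optimal total tardiness is zero. This gives the following.

**Corollary 2.** *The lower bounds of Theorem 1 hold for $Q\mid r_j,p_j=p\mid L_{\max}$ and $Q\mid r_j,p_j=p\mid\sum T_j$.*

Our second problem is **Uniform Total Completion Time**. Here there are no deadlines, and the sum of completion times is to be minimized. Dessouky, Lageweg, Lenstra, and van de Velde [4] gave an $O(mn^{2m+1})$-time algorithm in 1990. This places the problem in XP for the parameter $m$, but it decides neither polynomial-time solvability nor fixed-parameter tractability. We rule out both under standard assumptions.

**Theorem 3.** *Uniform Total Completion Time is strongly NP-hard and strongly W[1]-hard when parameterized by $m$, even with three distinct speeds. Assuming ETH, it cannot be solved in $f(m)\cdot N^{o(m)}$ time for any computable $f$, even with four distinct speeds.*

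Three speeds are necessary for hardness, unless P = NP.

**Theorem 4.** *Uniform Total Completion Time is polynomial-time solvable if there are at most two distinct speeds.*

Hence, for both problems we find the exact number of speeds at which NP-hardness begins. We are not aware of earlier hardness results for either problem with a bounded number of speeds or with $m$ as the parameter. The closest results concern other models. Heeger and Molter [10] showed that minimizing the number of tardy equal-length jobs on identical machines is NP-hard and W[2]-hard for $m$; there, the difficulty is to choose which jobs are late. Elffers and de Weerdt [7] showed that meeting deadlines on one machine is NP-complete for two non-unit *job* lengths.

Our reductions build on the proof by Hermelin, Itzhaki, Molter, and Shabtay [11] that interval scheduling on eligible machines is W[1]-hard for $m$. In that proof, a machine records one of many options as a position on its time axis. The position is certified by a prefix job and a suffix job, whose weights complete a fixed total only if they fit the selected option. A validation step then compares the selections.

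Our jobs have no weights, individual lengths, or eligible machine sets. We therefore store the prefix and the suffix as the accumulated *idle times* of two heavily loaded machines, and we address individual machines through timing. Idle time never decreases, so the machines resemble the non-decreasing counters of Bodlaender, Groenland, Nederlof, and Swennenhuis [1]. The algorithm for Theorem 4 extends the total unimodularity approach of Dürr and Hurand [6].

Section 2 defines the problems. We prove Theorem 1 in Section 3, Theorem 3 in Section 4, and Theorem 4 in Section 5. Section 6 lists some remaining questions.

## 2 Problem Setting

There are $n$ jobs of a common size $p$, and job $j$ has a release date $r_j\ge0$. There is a set $\mathcal M$ of $m$ machines, and machine $i$ has speed $s_i$. Every job takes $q_i=p/s_i$ time on machine $i$. We call $q_i$ the *period* of $i$. A *schedule* gives each job $j$ a machine and a start time of at least $r_j$, such that jobs on the same machine do not overlap. We write $C_j$ for the completion time of $j$.

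In Uniform Deadline Scheduling, each job also has a deadline $d_j$, and $[r_j,d_j]$ is its *window*. A schedule is *feasible* if $C_j\le d_j$ for all $j$, and we ask whether a feasible schedule exists. In Uniform Total Completion Time, we minimize $\sum_jC_j$. In three-field notation, this is $Q\mid r_j,p_j=p\mid\sum C_j$.

The $\ell$-th job on machine $i$ occupies an interval
$$[(\ell-1)q_i+o_{i,\ell},\ \ell q_i+o_{i,\ell}),$$
which we call a *slot*. Its *offset* $o_{i,\ell}$ is the total idle time of $i$ before the slot. Its *nominal* start and end are $(\ell-1)q_i$ and $\ell q_i$. Slots do not overlap exactly if $0\le o_{i,1}\le o_{i,2}\le\cdots$. If all periods and release dates are integers, starting each job as early as possible makes all offsets integers. We assume this in Sections 3 and 4.

We reduce from two problems.

- In **Multicolored Clique**, a $k$-partite graph with parts $V_1,\dots,V_k$ is given, and we ask for a clique with one vertex from each part. It is NP-hard and W[1]-hard for $k$ [8]. Assuming ETH, it has no $f(k)\cdot|V|^{o(k)}$-time algorithm [3].
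- In **Chained Multicolored Clique**, the vertices are partitioned into parts $V_{\ell,i}$, with *layers* $\ell\in\{1,\dots,r\}$, $r\ge2$, and *colors* $i\in\{1,\dots,k\}$. We must select one vertex from each part such that any two selected vertices in the same or in consecutive layers are adjacent. It is XNLP-complete for $k$ under parameterized logspace reductions, and XNLP-hardness implies W[$t$]-hardness for all $t$ [1]. The case $r=2$ is Multicolored Clique with $2k$ parts.

By adding isolated vertices, we may assume that each part has exactly $\nu+1$ vertices, numbered $0,\dots,\nu$. We identify a vertex with its number when the part is clear. We write $[P]$ for the indicator of a statement $P$.

## 3 Hardness of Uniform Deadline Scheduling

In this section we prove Theorem 1. We first show that windows can enforce a list of inequalities on the offsets. We then express Chained Multicolored Clique by such a list.

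Let the ratio of the two speeds be $b/a$ for integers $0<a<b$. Let $\mathcal F$ be the set of fast machines, where $\emptyset\ne\mathcal F\ne\mathcal M$. For an integer $S$, a vector $o\in\{0,\dots,S\}^{\mathcal M}$, and $A\subseteq\mathcal M$, define
$$L_A(\alpha)=|\{i\in A: o_i\ge\alpha\}|.$$
A *test* is an inequality
$$L_A(\alpha)-L_B(\beta)\ge c,$$
where $A,B\in\{\mathcal F,\mathcal M\}$, $\alpha,\beta\in\{0,\dots,S\}$, and $c$ is an integer. A *run* for a list of $T$ tests is a sequence of vectors $o^1\le o^2\le\dots\le o^T$, ordered componentwise, in which $o^\tau$ satisfies the $\tau$-th test.

We may assume $-|B|\le c\le|A|$. A test with smaller $c$ always holds and can be dropped, and a test with larger $c$ gives a trivial no-instance.

**Construction 1.** Let a list of $T$ tests be given. Set $K=S+1$ and $H=4ab(T+1)$. Choose the job size such that machine $i$ has period $a_iK$, where $a_i=a$ for fast machines and $a_i=b$ for slow ones. We plan $H/a_i$ slots on machine $i$ and create $n=\sum_iH/a_i$ jobs.

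For the $\tau$-th test $L_A(\alpha)-L_B(\beta)\ge c$, let
$$t_\tau=4ab\tau+a\,[A=\mathcal F],\qquad t'_\tau=4ab\tau+2ab+a\,[B=\mathcal F].$$
Let $n_\tau$ be the number of planned slots with nominal start greater than $t_\tau K$ and nominal end less than $t'_\tau K$. The jobs are as follows.

- For the $\tau$-th test, there are $n_\tau+|B|+c$ *test jobs* with window $[t_\tau K+\alpha,\ t'_\tau K+\beta-1]$.
- All remaining jobs are *filler jobs* with window $[0,HK+S]$.

This completes the construction. Since $0<a<b$, the number $a_i$ divides $t_\tau$ exactly if $i\in A$, and it divides $t'_\tau$ exactly if $i\in B$. Moreover, $t_\tau+b<t'_\tau<t_{\tau+1}$ and $t'_T<H$.

So each machine in $A$ has a slot with nominal start $t_\tau K$, its *left slot*. Each machine in $B$ has a slot with nominal end $t'_\tau K$, its *right slot*. No slot is both. Hence $n_\tau+|A|+|B|$ slots lie nominally in $[t_\tau K,t'_\tau K]$, and this is at least the number of jobs of the test. These intervals are disjoint, so the number of filler jobs is nonnegative. The windows of different tests are disjoint as well.

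Suppose all offsets lie in $\{0,\dots,K-1\}$. Then the $n_\tau$ inner slots lie in the window of the $\tau$-th test, and apart from them only left and right slots can do so. The number of slots in this window is therefore
$$n_\tau+\#\{\text{left slots with offset}\ge\alpha\}+\#\{\text{right slots with offset}<\beta\}.\tag{1}$$

**Lemma 5.** *The instance from Construction 1 has a feasible schedule if and only if the list of tests has a run.*

*Proof.* Let $o^1,\dots,o^T$ be a run. For a planned slot of machine $i$, let $\tau$ be the largest index such that $t_\tau K$ is at most its nominal start. Give the slot offset $o_i^\tau$, or offset $0$ if there is no such index. The offsets are non-decreasing on each machine, and all slots lie in $[0,HK+S]$.

The left and right slots of the $\tau$-th test receive their offsets from $o^\tau$. So (1) equals $n_\tau+L_A(\alpha)+|B|-L_B(\beta)$, which is at least $n_\tau+|B|+c$. We place the test jobs in slots inside their windows and the filler jobs in the remaining slots.

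Conversely, consider a feasible schedule. Since $S<K$, machine $i$ completes at most $H/a_i$ jobs by time $HK+S$. By the choice of $n$, it completes exactly that many. Thus all offsets lie in $\{0,\dots,S\}$.

Let $o_i^\tau$ be the offset of the first slot of $i$ with nominal start at least $t_\tau K$. These vectors are non-decreasing in $\tau$. A left slot of machine $i$ has offset $o_i^\tau$, and a right slot has offset at least $o_i^\tau$. Evaluating $L_A$ and $L_B$ at $o^\tau$, we see that (1) is at most $n_\tau+L_A(\alpha)+|B|-L_B(\beta)$. It is also at least the number $n_\tau+|B|+c$ of test jobs. Hence $o^\tau$ satisfies the $\tau$-th test. ∎

We now build the tests. Most machines serve as registers that store prefixes and suffixes. One fast and one slow machine together evaluate conditions on these registers.

**Construction 2.** Let an instance of Chained Multicolored Clique be given. We use $m=4k+2$ machines, of which any number between $1$ and $m-1$ may be fast. For a width $Z$ fixed below, let $S=(4k+1)Z-1$. For $z\in\{0,\dots,4k\}$, *zone* $z$ is the range of offsets $\{zZ,\dots,(z+1)Z-1\}$.

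A vector is *regular* if zone $0$ contains exactly one fast and one slow machine and every other zone contains exactly one machine. In that case, let $\varphi$ and $\sigma$ be the offsets of the fast and the slow machine in zone $0$. Each zone $z\ge1$ is a *register*, whose value is the offset of its machine minus $zZ$.

For $0\le\lambda,\alpha<Z$ and the register $x$ of zone $z$, define
$$F(\lambda)=L_{\mathcal F}(\lambda)-(|\mathcal F|-1),\qquad U(\lambda)=L_{\mathcal M}(\lambda)-4k,$$
$$\langle x\ge\alpha\rangle=L_{\mathcal M}(zZ+\alpha)-(4k-z).$$
On regular vectors, we have
$$F(\lambda)=[\varphi\ge\lambda],\qquad U(\lambda)=[\varphi\ge\lambda]+[\sigma\ge\lambda],\qquad\langle x\ge\alpha\rangle=[x\ge\alpha].$$
Comparing two of these expressions, up to an additive constant, is a test. Comparing one of them with a constant is also a test, since $L_{\mathcal M}(0)=m$.

We use two kinds of gadgets. The $\gamma$-th gadget in the list has *level* $\lambda=5\gamma$.

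The gadget $\mathrm{Choose}(x\ge\alpha,\ y\ge\beta)$ consists of four tests, in this order:

- (C1) $U(\lambda)\ge1$;
- (C2) $\langle x\ge\alpha\rangle\ge F(\lambda)$;
- (C3) $F(\lambda)\ge1$;
- (C4) $\langle y\ge\beta\rangle\ge U(\lambda)-1$.

The gadget $\mathrm{Forbid}(y_1\ge\alpha_1,\dots,y_4\ge\alpha_4)$ begins with

- (F1) $U(\lambda)\ge1$;
- (F2) $F(\lambda)\le0$.

It continues, for $h=1,2,3,4$ in turn, with the three tests

- (F3) $F(\lambda+h-1)\ge\langle y_h\ge\alpha_h\rangle$;
- (F4) $U(\lambda+h)\ge U(\lambda+h-1)-1$;
- (F5) $F(\lambda+h)\le0$.

It ends with

- (F6) $U(\lambda+4)\le0$.

We give each color $i$ two pairs of registers, one for the odd layers and one for the even layers. We write $x_{\ell,i},\bar x_{\ell,i}$ for the pair belonging to layer $\ell$. A vertex $v\in V_{\ell,i}$ has two *conditions*:
$$x_{\ell,i}\ge\ell\nu+v\qquad\text{and}\qquad\bar x_{\ell,i}\ge\ell\nu+\nu-v.$$

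The list of tests has three parts.

1. The *opening tests* are $L_{\mathcal F}(Z)\ge|\mathcal F|-1$ and $L_{\mathcal M}(zZ)\ge4k+1-z$ for $z=1,\dots,4k$.
2. The *main part* has one phase for each layer $\ell=1,\dots,r$, consisting of two steps.
   - *Selection.* For each color $i$, add the tests $\langle x_{\ell,i}\ge\ell\nu\rangle\ge1$ and $\langle\bar x_{\ell,i}\ge\ell\nu\rangle\ge1$. Then, for $h=1,\dots,\nu$, add
   $$\mathrm{Choose}(x_{\ell,i}\ge\ell\nu+h,\ \ \bar x_{\ell,i}\ge\ell\nu+\nu+1-h).$$
   - *Validation.* Consider all pairs of non-adjacent vertices from different parts, one in layer $\ell$ and the other in layer $\ell-1$ or $\ell$. For each pair, add a Forbid gadget on the four conditions of the two vertices.
3. The *closing tests* are the opening tests with "$\le$" in place of "$\ge$".

Finally, set $Z=5\Gamma+5+(r+1)\nu$, where $\Gamma$ is the number of gadgets. This exceeds all levels and register thresholds used above.

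We first turn a solution into a run.

**Lemma 6.** *If the Chained Multicolored Clique instance has a solution, then the list from Construction 2 has a run.*

*Proof.* Start with a regular vector in which $\varphi$, $\sigma$, and all registers are $0$. No machine will leave its zone, so the opening and closing tests hold.

At the beginning of phase $\ell$, for each color $i$ with selected vertex $v\in V_{\ell,i}$, set
$$x_{\ell,i}=\ell\nu+v,\qquad\bar x_{\ell,i}=\ell\nu+\nu-v.$$
This decreases no register. During phases $\ell$ and $\ell+1$, the selected vertex is the only vertex of $V_{\ell,i}$ for which both conditions hold. Therefore, the two plain tests of each selection step hold, every Choose gadget has a true condition, and every Forbid gadget has a false condition.

It remains to specify $\varphi$ and $\sigma$. We enter each gadget of level $\lambda$ with $\varphi,\sigma<\lambda$ and leave it with $\varphi,\sigma\le\lambda+4$.

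Consider a Choose gadget. If $x\ge\alpha$, set $\varphi=\lambda$ before (C1). Then $U(\lambda)=1$ throughout, and all four tests hold. Otherwise $y\ge\beta$. In this case, set $\sigma=\lambda$ before (C1) and $\varphi=\lambda$ before (C3). Test (C2) holds because $\varphi<\lambda$ at that point, and the other three tests clearly hold.

Consider a Forbid gadget. Set $\sigma=\lambda$ before (F1), so that (F1) and (F2) hold. In round $h$, do the following.

- Before (F3), set $\varphi=\lambda+h-1$ if the $h$-th condition is true.
- Before (F4), set $\sigma=\lambda+h$ if the first $h$ conditions are all true.

Then (F3) and (F5) hold. Test (F4) can only fail if $U(\lambda+h-1)=2$. This happens only when the first $h$ conditions are all true, and then $\sigma=\lambda+h$, so (F4) holds too. Since some condition is false, we finish with $\varphi,\sigma\le\lambda+3$, and (F6) holds. ∎

For the other direction, we need to know that the machines keep their roles.

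**Observation 7.** *In any run, all vectors of the main part are regular, and no machine changes its zone during the main part.*

*Proof.* Each count $L_A(\alpha)$ is non-decreasing along a run. The opening and closing tests therefore force $L_{\mathcal M}(zZ)=4k+1-z$ for $z\geq 1$ and $L_{\mathcal F}(Z)=|\mathcal F|-1$ throughout the main part. These equalities give regularity. A machine moving to a higher zone would increase one of the counts. ∎

**Lemma 8.** *If the list from Construction 2 has a run, then the Chained Multicolored Clique instance has a solution.*

*Proof.* By Observation 7, the values $\varphi$, $\sigma$, and all registers are well defined and non-decreasing in the main part. In particular, a condition that is true once stays true.

We claim that at the end of each Choose gadget, one of its conditions is true. By (C1), we have $\varphi\ge\lambda$ or $\sigma\ge\lambda$. In the first case, (C2) gives $x\ge\alpha$. In the second case, (C3) implies $U(\lambda)=2$, and then (C4) gives $y\ge\beta$.

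We next claim that at the beginning of each Forbid gadget, one of its conditions is false. Suppose all four are true. By (F1), one of $\varphi$ and $\sigma$ is at least $\lambda$. By (F2), it is not $\varphi$, so $\sigma\ge\lambda$.

Now assume $\sigma\ge\lambda+h-1$ at the beginning of round $h$. Test (F3) gives $\varphi\ge\lambda+h-1$. So by (F4), one of the two values is at least $\lambda+h$. By (F5), it is not $\varphi$, so $\sigma\ge\lambda+h$. After four rounds we have $\sigma\ge\lambda+4$, which contradicts (F6).

Consider the values at the end of the selection step of phase $\ell$. For each color $i$, select the vertex $v=\min\{x_{\ell,i}-\ell\nu,\ \nu\}$ of $V_{\ell,i}$. We have $v\ge0$, and the first condition of $v$ is true. If $v=\nu$, its second condition is $\bar x_{\ell,i}\ge\ell\nu$, which was tested directly. If $v<\nu$, then the first condition of the Choose gadget for $h=v+1$ is false, so $\bar x_{\ell,i}\ge\ell\nu+\nu-v$.

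Thus both conditions of each selected vertex are true from its selection step onward. If two selected vertices in the same or in consecutive layers were non-adjacent, all four conditions of their Forbid gadget would be true at its beginning. This is impossible, so the selected vertices form a solution. ∎

We can now assemble the proof.

*Proof of Theorem 1.* Apply Construction 2 with $|\mathcal F|=1$ or $|\mathcal F|=m-1$, according to which speed is to occur only once. Then apply Construction 1. By Lemmas 5, 6, and 8, the result is feasible exactly if the given instance has a solution.

Since $a$ and $b$ are constants, the number of jobs and all numbers are polynomial in the size of the graph. Each number comes from an explicit formula or a simple count, so the reduction runs in logarithmic space. As $m=4k+2$, XNLP-hardness follows. The case $r=2$ yields strong NP-hardness and the ETH lower bound.

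The problem is in NP, since the job order on each machine determines the earliest start times and thus serves as a certificate. ∎

## 4 Hardness of Uniform Total Completion Time

In this section we prove Theorem 3. Without deadlines, we can only force offsets to be large, so the objective has to keep them small. We capture this in an intermediate problem.

In **$g$-Threshold Cover**, we are given nonnegative integer variables partitioned into $g$ nonempty *groups*, a budget $W$ in unary, and a set of clauses. A clause is a nonempty disjunction of literals $x\ge\alpha$ with $0\le\alpha\le W+1$, containing at most one literal from each group. We ask for an assignment that satisfies all clauses and whose values sum to at most $W$.

For variables $x,y$ in different groups, the constraint $x+y\ge D$ is equivalent to the clauses
$$(x\ge h)\lor(y\ge D+1-h),\qquad h=1,\dots,D.$$
We use it as an abbreviation. The next construction follows the edge selection and validation scheme of [11].

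**Construction 3.** Let a Multicolored Clique instance with $k\ge2$ be given. For $i<j$, number the edges between $V_i$ and $V_j$ as $0,\dots,D_{ij}$. We may assume there is at least one such edge. The variables are:

- in group 1, $e_{ij}$ for all $i<j$ and $y_i$ for all $i$;
- in group 2, $\bar e_{ij}$ for all $i<j$ and $\bar y_i$ for all $i$;
- in group 3, $x_i$ and $\bar x_i$ for all $i$.

The budget is $W=\sum_{i<j}D_{ij}+2k\nu$. The *selection constraints* are
$$e_{ij}+\bar e_{ij}\ge D_{ij},\qquad x_i+y_i\ge\nu,\qquad\bar x_i+\bar y_i\ge\nu,\qquad y_i+\bar y_i\ge\nu.$$
For the edge with number $h$ between $V_i$ and $V_j$, and for each of its endpoints $v\in V_\ell$ with $\ell\in\{i,j\}$, we add two *validation clauses*:
$$(e_{ij}\ge h+1)\lor(\bar e_{ij}\ge D_{ij}-h+1)\lor(x_\ell\ge v),$$
$$(e_{ij}\ge h+1)\lor(\bar e_{ij}\ge D_{ij}-h+1)\lor(\bar x_\ell\ge\nu-v).$$

**Lemma 9.** *The 3-Threshold Cover instance from Construction 3 has a solution if and only if the graph has a multicolored clique.*

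*Proof.* Given a clique with vertices $v_i\in V_i$, set $x_i=\bar y_i=v_i$ and $\bar x_i=y_i=\nu-v_i$. Let $e_{ij}$ be the number of the edge $\{v_i,v_j\}$, and let $\bar e_{ij}=D_{ij}-e_{ij}$. The values sum to $W$ and satisfy the selection constraints. A validation clause holds by its first literal if $h<e_{ij}$, by its second if $h>e_{ij}$, and by its third if $h=e_{ij}$.

Conversely, consider a solution. The first three kinds of selection constraints involve every variable exactly once, and their right-hand sides sum to $W$. So they all hold with equality. The fourth kind then gives $x_i+\bar x_i\le\nu$.

Let $v\in V_\ell$ be an endpoint of the edge with number $e_{ij}$. The first two literals of its validation clauses are false, so $x_\ell\ge v$ and $\bar x_\ell\ge\nu-v$. Hence $x_\ell=v$. So for all $i<j$, the selected edge joins $x_i\in V_i$ and $x_j\in V_j$, and these vertices form a clique. ∎

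With a fourth group, linearly many variables suffice.

**Lemma 10.** *Multicolored Clique reduces in polynomial time to 4-Threshold Cover with $4k$ variables.*

*Proof.* For each color $i$, create variables $x_i,\bar x_i,y_i,\bar y_i$ in groups $1,2,3,4$, respectively. Require $x_i+\bar x_i\ge\nu$ and $y_i+\bar y_i\ge\nu$, and let $W=2k\nu$. In any solution, these constraints hold with equality.

For all $i,j$, including $i=j$, and all distinct non-adjacent vertices $u\in V_i$ and $v\in V_j$, add the clause
$$(x_i\ge u+1)\lor(\bar x_i\ge\nu-u+1)\lor(y_j\ge v+1)\lor(\bar y_j\ge\nu-v+1).$$
Given the equalities, it says $(x_i,y_j)\ne(u,v)$. The clauses with $i=j$ thus say $x_i=y_i$, and the others say that these vertices are pairwise adjacent. ∎

We now translate $g$-Threshold Cover, for constant $g$, into a scheduling instance with $g$ speeds.

**Construction 4.** Let the variables of group $h$ be $x_{h,1},\dots,x_{h,m_h}$. We create $m_h$ machines of *type* $h$. Set
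$$Z=W+1,\qquad W'=W+\sum_{h=1}^g\sum_{z=1}^{m_h}zZ,\qquad S=W'+1.$$

A *demand* is a tuple $(\alpha_1,\dots,\alpha_g;c)$ with $1\le\alpha_h\le S$ and $1\le c\le m$. A vector $o$ of nonnegative integers, indexed by the machines, *meets* the demand if
$$\sum_{h=1}^g|\{i\text{ of type }h: o_i\ge\alpha_h\}|\ge c.$$
We create the following demands, where every unspecified entry $\alpha_h$ equals $S$.

- For each variable $x_{h,z}$, there is a *spacing demand* with $\alpha_h=zZ$ and $c=m_h-z+1$.
- For each clause, there is a *clause demand*. Each literal $x_{h,z}\ge\alpha$ of the clause sets $\alpha_h=zZ+\alpha$. We let $c=1+\sum(m_h-z)$, where the sum runs over the literals.

Machines of type $h$ get the period
$$\rho_h=1+(3gS+h)\,g!.$$
A prime dividing $\rho_h$ and $\rho_{h'}$ for $h\ne h'$ divides $(h-h')\,g!$. It then divides $g!$, which is impossible. So the periods are pairwise coprime. Furthermore,
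$$S<\rho_1<\dots<\rho_g\qquad\text{and}\qquad\rho_1/\rho_g\ge1-\tfrac1{3S}.$$
The job size is $\Pi=\prod_h\rho_h$, and type $h$ has speed $\Pi/\rho_h$.

Let $T$ be the number of demands, and set $H_0=(2T+1)\Pi$ and $H=3SH_0$. We create $n=\sum_iH/q_i$ jobs. For the $\tau$-th demand $(\alpha_1,\dots,\alpha_g;c)$, the Chinese remainder theorem gives an integer $t_\tau\in[2\tau\Pi,(2\tau+1)\Pi)$ with $t_\tau\equiv\alpha_h\pmod{\rho_h}$ for all $h$. Let
$$A_\tau=\sum_i\lceil t_\tau/q_i\rceil-c.$$
Since $t_1>\Pi$, consecutive times $t_\tau$ differ by more than $\Pi$, and $c\le m$, we have $0\le A_1\le\dots\le A_T\le n$.

We release $A_1$ jobs at time $0$ and $A_{\tau+1}-A_\tau$ jobs at time $t_\tau$, where $A_{T+1}=n$. Thus exactly $A_\tau$ jobs are released before $t_\tau$. The target value is
$$C^*=C_0+W'H/\rho_1,\qquad\text{where}\quad C_0=\sum_i\sum_{\ell=1}^{H/q_i}\ell q_i.$$

This completes the construction. We first relate the demands to the clauses.

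**Observation 11.** *The $g$-Threshold Cover instance has a solution if and only if some vector $o$ with $\sum_io_i\le W'$ meets all demands.*

*Proof.* Let $\sum_io_i\le W'$. Then no entry reaches $S$, so the unspecified entries of a demand contribute nothing. The spacing demands say that the $z$-th smallest entry of type $h$ has the form $zZ+x_{h,z}$ with $x_{h,z}\ge0$. By the definition of $W'$, these values $x_{h,z}$ sum to at most $W$, so each is less than $Z$. Conversely, every assignment of sum at most $W$ yields such a vector.

For such a vector and $0\le\alpha\le Z$, the number of entries of type $h$ that are at least $zZ+\alpha$ equals $m_h-z+[x_{h,z}\ge\alpha]$. Hence a clause demand is met exactly if the clause is satisfied. ∎

Next, we relate the demands to the release dates. Suppose each machine $i$ has at least $H_0/q_i$ slots, and these have offsets less than $S$. Consider the $\tau$-th demand and a machine $i$ of type $h$. Its slot with index $\lceil t_\tau/q_i\rceil$ has nominal start $t_\tau-\alpha_h$. We call this slot *delayed* if its offset is at least $\alpha_h$, that is, if it does not start before $t_\tau$. All earlier slots of $i$ start before $t_\tau$, because $S<q_i$, and no later slot does. So the number of slots starting before $t_\tau$ is
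$$\sum_i\lceil t_\tau/q_i\rceil-\#\{\text{delayed slots}\}.\tag{2}$$
This is at most $A_\tau$ exactly if at least $c$ slots are delayed.

**Lemma 12.** *If the $g$-Threshold Cover instance has a solution, then there is a schedule with $\sum_jC_j\le C^*$.*

*Proof.* Take the vector $o$ from Observation 11. Give machine $i$ exactly $H/q_i$ slots, all with offset $o_i$. Since $o$ meets all demands, (2) shows that at most $A_\tau$ slots start before $t_\tau$, for every $\tau$. Assigning the jobs in order of release to the slots in order of start time therefore respects all release dates. The total completion time is $C_0+\sum_io_iH/q_i\le C^*$. ∎

**Lemma 13.** *If there is a schedule with $\sum_jC_j\le C^*$, then the $g$-Threshold Cover instance has a solution.*

*Proof.* Put $o_{i,\ell}=\infty$ if machine $i$ has fewer than $\ell$ jobs. Let $H'=H+S$. We have
$$\sum_jC_j\ge nH'-\sum_j\max\{H'-C_j,0\}.$$
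A slot of machine $i$ with index $\ell>H/q_i$ ends after $H'$ and contributes nothing to the last sum. For $\ell\le H/q_i$ we have $H'-\ell q_i\ge S$, so the contribution is at most $H'-\ell q_i-\min\{o_{i,\ell},S\}$. There are exactly $n$ pairs $(i,\ell)$ with $\ell\le H/q_i$. It follows that
$$\sum_jC_j\ge C_0+\sum_i\sum_{\ell=1}^{H/q_i}\min\{o_{i,\ell},S\}.$$

Let $o_i=o_{i,H_0/q_i+1}$. Offsets are non-decreasing, so
$$\sum_jC_j-C_0\ \ge\ \frac{H-H_0}{\rho_g}\sum_i\min\{o_i,S\}\ \ge\ \Bigl(1-\frac1{3S}\Bigr)^2\frac H{\rho_1}\sum_i\min\{o_i,S\}.$$
If the last sum were at least $S$, the right-hand side would exceed $(S-1)H/\rho_1=C^*-C_0$. So that sum is at most $S-1=W'$. In particular, every $o_i$ is less than $S$, and $\sum_io_i\le W'$.

Thus (2) applies. At most $A_\tau$ jobs start before $t_\tau$, so at least $c$ slots are delayed for the $\tau$-th demand. A delayed slot of machine $i$ has offset at most $o_i$. Hence $o$ meets every demand, and Observation 11 gives a solution. ∎

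Combining the constructions gives the theorem.

*Proof of Theorem 3.* For constant $g$, the number of jobs and all numbers in Construction 4 are polynomial in the size of the $g$-Threshold Cover instance. There is one machine per variable, and there are $g$ speeds. Lemmas 12 and 13 show that the construction is correct.

Together with Lemma 9, we obtain a polynomial-time reduction from Multicolored Clique with three speeds and $m=2\binom k2+4k$. This proves strong NP-hardness and strong W[1]-hardness. Together with Lemma 10, we obtain a reduction with four speeds and $m=4k$. This proves the ETH lower bound. ∎

## 5 Uniform Total Completion Time with Two Speeds

In this section we prove Theorem 4. Dürr and Hurand [6] obtain a totally unimodular program for identical machines by counting job starts cumulatively. A second speed can be accommodated by a change of sign.

*Proof of Theorem 4.* Suppose there are $m_h\ge0$ machines of period $\rho_h$, for $h\in\{1,2\}$. In some optimal schedule, every job starts at its release date or when its predecessor on the same machine completes. So we may restrict start times to the numbers $r_j+\ell\rho_h$ with $0\le\ell<n$ and $h\in\{1,2\}$. Denote these by $t_1<\dots<t_R$, where $R\le2n^2$.

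Let the variable $y_{h,u}$ count the jobs started on machines of type $h$ up to and including time $t_u$, and let $y_{h,0}=0$. Let $\pi_h(u)$ be the largest index $v$ with $t_v\le t_u-\rho_h$, or $0$ if there is none. We minimize
$$\sum_{h=1}^2\sum_{u=1}^R(t_u+\rho_h)(y_{h,u}-y_{h,u-1})$$
subject to the following constraints, for all $h$ and $u$:
$$y_{h,u}\ge y_{h,u-1},\qquad y_{h,u}-y_{h,\pi_h(u)}\le m_h,$$
$$y_{1,u}+y_{2,u}\le|\{j:r_j\le t_u\}|,\qquad y_{1,R}+y_{2,R}=n.$$

Every schedule with these start times gives an integral solution whose value is its total completion time. Conversely, consider an integral solution. Open $y_{h,u}-y_{h,u-1}$ slots of length $\rho_h$ at time $t_u$. By the second constraint, at most $m_h$ slots of type $h$ overlap at any time, so they can be assigned greedily to the $m_h$ machines. By the last two constraints, assigning the jobs in order of release to the slots in order of start time gives a schedule of the same value.

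Now replace each $y_{2,u}$ by its negative. Then every row of the constraint matrix has at most one entry $+1$, at most one entry $-1$, and zeros elsewhere. Such a matrix is totally unimodular. The right-hand sides are integral and the feasible region is bounded, so an optimal integral solution can be found in polynomial time [13]. ∎

## 6 Conclusion

For identical jobs with release dates on uniform machines, we have located the onset of NP-hardness in terms of the number of speeds. It lies at two speeds for meeting deadlines and at three speeds for minimizing the total completion time. Neither problem is fixed-parameter tractable for the number of machines unless FPT = W[1].

Theorem 1 holds for every fixed pair of speeds, whereas the speeds in Theorem 3 depend on the input. This raises the following question.

**Open Question 1.** *Is Uniform Total Completion Time NP-hard for some fixed set of speeds?*

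Our reduction for three speeds uses quadratically many machines. Under ETH, it therefore excludes only running times of the form $f(m)\cdot N^{o(\sqrt m)}$.

**Open Question 2.** *Can Uniform Total Completion Time with three speeds be solved in $f(m)\cdot N^{o(m)}$ time?*

Finally, both reductions store information in offsets, and so they need periods that are long compared with the unit of time. They do not cover integer instances in which all periods are bounded by a constant.

## References

[1] H. L. Bodlaender, C. Groenland, J. Nederlof, and C. M. F. Swennenhuis. Parameterized problems complete for nondeterministic FPT time and logarithmic space. *FOCS 2021*.

[2] P. Brucker and S. A. Kravchenko. Scheduling jobs with equal processing times and time windows on identical parallel machines. *Journal of Scheduling* 11, 2008.

[3] J. Chen, X. Huang, I. A. Kanj, and G. Xia. Strong computational lower bounds via parameterized complexity. *Journal of Computer and System Sciences* 72, 2006.

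[4] M. I. Dessouky, B. J. Lageweg, J. K. Lenstra, and S. L. van de Velde. Scheduling identical jobs on uniform parallel machines. *Statistica Neerlandica* 44, 1990.

[5] M. M. Dessouky. Scheduling identical jobs with unequal ready times on uniform parallel machines to minimize the maximum lateness. *Computers & Industrial Engineering* 34, 1998.

[6] C. Dürr and M. Hurand. Finding total unimodularity in optimization problems solved by linear programs. *Algorithmica* 59, 2011.

[7] J. Elffers and M. de Weerdt. Scheduling with two non-unit job lengths is NP-complete. arXiv:1412.3095, 2014.

[8] M. R. Fellows, D. Hermelin, F. Rosamond, and S. Vialette. On the parameterized complexity of multiple-interval graph problems. *Theoretical Computer Science* 410, 2009.

[9] M. R. Garey, D. S. Johnson, B. B. Simons, and R. E. Tarjan. Scheduling unit-time tasks with arbitrary release times and deadlines. *SIAM Journal on Computing* 10, 1981.

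[10] K. Heeger and H. Molter. Minimizing the number of tardy jobs with uniform processing times on parallel machines. *STACS 2025*.

[11] D. Hermelin, Y. Itzhaki, H. Molter, and D. Shabtay. Hardness of interval scheduling on unrelated machines. arXiv:2206.12825, 2022.

[12] S. A. Kravchenko and F. Werner. Parallel machine problems with equal processing times: a survey. *Journal of Scheduling* 14, 2011.

[13] A. Schrijver. *Theory of Linear and Integer Programming*. Wiley, 1986.

[14] B. Simons. Multiprocessor scheduling of unit-time jobs with arbitrary release times and deadlines. *SIAM Journal on Computing* 12, 1983.

[15] B. B. Simons and M. K. Warmuth. A fast algorithm for multiprocessor scheduling of unit-length jobs. *SIAM Journal on Computing* 18, 1989.

[16] N. Vakhania and F. Werner. Branch less, cut more and schedule jobs with release and delivery times on uniform machines. *Mathematics* 9, 2021.
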